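\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Maximal character sums and twisted $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Mangerel showed that a character sum mod $q$ has size $\sqrt q\log q$ exactly when a twisted $L$-value has size $\log q$. By the quasi-Riemann hypothesis, proved recently, neither happens. We prove an equivalence at the true maximal order $\sqrt q\log\log q$. We then compare the maximal sum of every primitive character with its twisted $L$-values, up to an explicit factor that is best possible at every size. Both results involve a sum over primes. We show that it is negligible for all but $Q^{o(1)}$ characters of conductor up to $Q$, and for all characters under GRH.
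\end{abstract}

\maketitle

\section{Introduction}

\subsection{Character sums of maximal order}
Throughout, $\chi$ is a primitive character to a large modulus $q$, and
\[
S(\chi,N):=\sum_{n\leq N}\chi(n),\qquad M(\chi):=\max_{N\leq q}|S(\chi,N)|.
\]
We write $\log_k$ for the $k$-fold logarithm. The letter $\xi$ denotes a primitive character, possibly trivial, and $\ell$ its conductor. We call $\xi$ \emph{admissible} if $\xi(-1)=-\chi(-1)$. Three results form the background to this paper.
\begin{itemize}
\item Granville and Mangerel \cite[Thm.~1, Cor.~1]{GM} proved that $M(\chi)\gg\sqrt q\log q$ if and only if $|L(1,\chi\bar\xi)|\gg\log q$ for an admissible $\xi$ with $\ell\ll1$.
\item The \emph{quasi-Riemann hypothesis}, proved in the recent preprint \cite{OAI}, states that
\begin{equation}\label{eq:Z}
\text{no Dirichlet $L$-function has a zero with }\re s>\tfrac78 .
\end{equation}
Classical arguments then give $L(1,\chi)\ll\log_2q$ and $M(\chi)\ll\sqrt q\log_2q$. The latter order is attained \cite{Pa}.
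\item Assuming GRH, Granville and Soundararajan \cite{GS} showed that if $M(\chi)\gg\sqrt q\log_2q$ then $\chi$ pretends to be an admissible character of small conductor.
\end{itemize}
We use \eqref{eq:Z} as a known theorem; any fixed zero-free half-plane would do, after changing some exponents. It shows that both sides of the Granville--Mangerel equivalence are false for large $q$, and the problem becomes to find what holds at the sizes that do occur. The minor arcs in \cite{GM} carry an error of at least $\sqrt q\log_2q$, which is now as large as $M(\chi)$ can be. GRH removes this error, but \eqref{eq:Z} is not known to. We can nevertheless prove the following.

\begin{theorem}\label{thm:main}
We have $M(\chi)\gg\sqrt q\log_2q$ if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] there is an admissible $\xi$ with $\ell\ll1$ for which $|L(1,\chi\bar\xi)|\gg\log_2q$;
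\item[(ii)] there is a real $\alpha$ for which
$\big|\sum_{p\leq q}\frac{\chi(p)}p\big(e(p\alpha)-\chi(-1)e(-p\alpha)\big)\big|\gg\log_2q$.
\end{itemize}
If $M(\chi)\geq\kappa\sqrt q\log_2q$ for a fixed $\kappa>1/\sqrt{12}=0.2886\ldots$, then {\rm(i)} holds.
\end{theorem}

Here $e(t)=e^{2\pi it}$, and the constants in each conclusion depend only on those in the hypothesis. The ratio $M(\chi)/(\sqrt q\log_2q)$ is known to reach $e^\gamma/\pi=0.5669\ldots$ for odd characters and $e^\gamma/(\pi\sqrt3)=0.3273\ldots$ for even ones, up to $o(1)$, and these values are conjectured to be extremal \cite{GS,BGGK}. So the last assertion covers the extremal characters of both parities.

\subsection{Character sums of every size}
For smaller sums the point $s=1$ does not suffice (see section \ref{sec:setup}), and we define
\[
\cL(\chi,\xi):=\frac{\sqrt\ell}{\phi(\ell)}\sup_{\sigma\geq1}|L(\sigma,\chi\bar\xi)|,\qquad
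\cL(\chi):=\sup_{\xi\text{ admissible}}\cL(\chi,\xi).
\]
Taking $\ell=1$ or $4$ shows that $\cL(\chi)\geq1$. We measure alternative (ii) by
\[
\cE(\chi):=\frac1{2\pi}\max_\alpha|E(\alpha)|,\qquad
E(\alpha):=\sum_{1\leq|a|\leq(\log q)^8}\frac{\chi(a)}a\sum_{(\log q)^{1000}<p\leq q}\frac{\chi(p)e(ap\alpha)}p .
\]

\begin{theorem}\label{thm:all}
For every primitive character $\chi$ we have $M(\chi)\gg\sqrt q\,\cL(\chi)$ and
\begin{equation}\label{eq:all}
\frac{M(\chi)}{\sqrt q}=\cE(\chi)+O\big(\cL(\chi)K_q(\cL(\chi))\big),\quad\text{where }
K_q(V):=\bigg(\frac{\log_3q}{\log(V\log_3q)}\bigg)^2 .
\end{equation}
\end{theorem}

Since $VK_q(V)\gg\log_3q$, the term $\cE(\chi)$ may be deleted in cases (b) and (c) of the next result.

\begin{proposition}\label{prop:E}
{\rm(a)} We always have $\cE(\chi)\leq(\log_2q)/\sqrt{12}$.

\noindent{\rm(b)} Among the primitive characters of conductor $q\leq Q$, all but $O(Q^{1/\log_2Q})$ have $\cE(\chi)\leq\log_3q$, and all but $O_\epsilon(Q^\epsilon)$ have $\cE(\chi)\ll_\epsilon1$.

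\noindent{\rm(c)} If \eqref{eq:Z} holds with some $\theta<\frac34$ in place of $\frac78$, then $\cE(\chi)\ll_\theta1$ for all $\chi$.
\end{proposition}

Under the hypothesis of (c), alternative (ii) never occurs. We have not been able to exclude it unconditionally.

One might hope that $M(\chi)\asymp\sqrt q\,\cL(\chi)$ for all $\chi$. This is false, and the factor $K_q$ is the correct one throughout the range $1\leq\cL(\chi)\ll\log_2q$.

\begin{theorem}\label{thm:sharp}
Let $Q$ be large, let $1\leq V\leq\log_2Q$, and choose a parity. There is a prime $q\in(Q,2Q]$ whose Legendre symbol $\chi$ has that parity and satisfies
\[
\cE(\chi)\ll1,\qquad\cL(\chi)\asymp V,\qquad M(\chi)\asymp\sqrt q\,VK_q(V),
\]
with absolute implied constants.
\end{theorem}

For instance, $M(\chi)$ can have size $\sqrt q(\log_3q/\log_4q)^2$ while $\cL(\chi)$ stays bounded.

\begin{corollary}
Fix any $\Delta>0$. If $M(\chi)\geq\sqrt q(\log_2q)^\Delta$ then
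\[
M(\chi)\asymp_\Delta\sqrt q\,\big(\cL(\chi)+\cE(\chi)\big).
\]
This becomes false if $(\log_2q)^\Delta$ is replaced by any function $h(q)=(\log_2q)^{o(1)}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:all}, because
\begin{equation}\label{eq:VK}
VK_q(V)\ll_\Delta V+(\log_2q)^{\Delta/2}.
\end{equation}
For the second, use Theorem \ref{thm:sharp} with $V=1+\max_{Q<q\leq2Q}h(q)$, for which $K_q(V)\to\infty$.
\end{proof}

\section{A more precise connection}

\subsection{An asymptotic formula}
For admissible $\xi\neq1$ let
\[
\cM(\chi,\xi):=\max\{1,|1-(\chi\bar\xi)(2)|\}\frac{\sqrt\ell}{\pi\phi(\ell)}\sup_N\bigg|\sum_{n\leq N}\frac{(\chi\bar\xi)(n)}n\bigg|,
\]
and for odd $\chi$ let
\[
\cM(\chi,1):=\frac1\pi\sup_{m\geq1,\ N\geq0}\bigg|L(1,\chi)-\frac{(\chi*\mu)(m)}{\phi(m)}\sum_{n\leq N}\frac{\chi(n)}n\bigg|.
\]
These are the main terms of \cite[Prop.~3]{GM}, which is stated for $M(\chi)\gg\sqrt q(\log q)^\Delta$ with $\Delta>\frac2\pi$. Let $\cM(\chi)$ be their supremum over admissible $\xi$.

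\begin{theorem}\label{thm:asymp}
For every primitive character $\chi$,
\[
\cM(\chi)-O(1)\leq\frac{M(\chi)}{\sqrt q}\leq\cM(\chi)+\cE(\chi)+O\big((\log_2q)^{2/3}\big).
\]
The last error term is best possible: there are infinitely many $\chi$ with $\cE(\chi)\ll1$, $\cM(\chi)\asymp(\log_2q)^{2/3}$ and $M(\chi)/\sqrt q\geq\sqrt2\,\cM(\chi)-O(1)$.
\end{theorem}

Thus the exponent $\frac2\pi$ does not carry over. It comes from a repulsion lemma for two characters with odd quotient, whereas the quotient of two admissible characters is even, and may be cubic.

\subsection{Related work}
The passage from P\'olya's expansion to twists by small characters is due to Granville and Soundararajan \cite{GS}, and was developed in \cite{Go,LM,BG,GM}. The structure of \emph{typical} large character sums is described in \cite{BGGK}.

The closest recent work is that of Granville and Lamzouri \cite{GL} on $\sum_{n\leq x}f(n)e(n\alpha)/n$ for multiplicative $f$. On minor arcs they show that a large value forces one of two conditions, analogous to (i) and (ii). Near a fraction of small denominator $m$ they give a one-character formula with error $O(m^{-1/2}(\log x)^{2/3+o(1)}+e^{O(\sqrt{\log_2x})})$. Gou \cite{Gou} obtained the sharp upper bound for these sums, using a second moment over characters based on the Brun--Titchmarsh inequality. We use the same device in Proposition \ref{prop:mult}, whose point is an error term that is optimal at every size.

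\section{Logarithmic sums of multiplicative functions}\label{sec:mult}

This section does not use \eqref{eq:Z}. Let $f$ be completely multiplicative on the non-zero integers, with $f(1)=1$ and $|f|\leq1$. Here $\xi$ is called admissible if $\xi(-1)=-f(-1)$. Let $P(n)$ be the largest prime factor of $n$, and $f_z(n):=f(n)1_{P(|n|)\leq z}$. Put
\[
\Sigma(f,N):=\sum_{1\leq n\leq N}\frac{f(n)}n,\quad
G_f(\alpha,N):=\sum_{1\leq|n|\leq N}\frac{f(n)e(n\alpha)}n,\quad
A(f):=\sup_{z\geq1}\prod_{p\leq z}\Big|1-\frac{f(p)}p\Big|^{-1}.
\]

\subsection{A form of Hal\'asz's theorem}
The following lemma can be read off from the work of Montgomery and Vaughan \cite{MV2}. We include a proof by their method.

\begin{lemma}\label{lem:Hal}
If $F(s)=\sum_{n\geq1}f(n)n^{-s}$, then $\sup_N|\Sigma(f,N)|\asymp\sup_{\sigma>1}|F(\sigma)|\asymp A(f)$.
\end{lemma}

\begin{proof}
Write $A=A(f)$, $B(u)=\Sigma(f,e^u)$ and $s=\delta+it$ with $0<\delta\leq1$. Mertens' estimates give
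\begin{equation}\label{eq:Mert}
|F(1+s)|\asymp\prod_{p\leq e^{1/\delta}}|1-f(p)p^{-1-it}|^{-1},
\end{equation}
which proves the second relation. As $F(1+s)=s\int_0^\infty B(u)e^{-su}du$, we have $|F(\sigma)|\leq\sup|B|$. It remains to show that $B\ll A$.

If $|t|\leq\frac12$, the primes up to $e^{1/|s|}$ contribute $O(A)$ to \eqref{eq:Mert}, and the others $O(|s|/\delta)$. Since also $F(1+s)\ll1/\delta$, we get $F(1+s)/s\ll A/(\delta(1+|t|))$ for all $t$. By the majorant principle \cite[Ch.~7, Thm.~3]{Mo}, the integral of $|\frac{F'}F(1+s)|^2$ over any unit interval of $t$ is $\ll\int_{-1}^1|\frac{\zeta'}\zeta(1+s)|^2dt\ll1/\delta$. Now $uB(u)$ has Laplace transform $\frac{F(1+s)}s(\frac1s-\frac{F'}F(1+s))$, so Plancherel's theorem gives
\[
\int_0^\infty u^2|B(u)|^2e^{-2\delta u}du\ll A^2\delta^{-3}.
\]
Taking $\delta=1/U$ we get $\int_U^{2U}|B|\ll AU$, and hence $\int_0^U|B|\ll AU$, for $U\geq1$. Finally,
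\[
UB(U)=\int_0^UB(u)\,du+\sum_{d\leq e^U}\frac{f(d)\Lambda(d)}dB(U-\log d)\ll\int_0^U|B|+U\ll AU,
\]
by Chebyshev's bound, because $B$ varies by $O(1)$ on unit intervals.
\end{proof}

\subsection{Reduction to twists by characters}
For the rest of this section $y$ is large, $f=f_y$, $\lambda:=\log_2y$ and $R:=(\log y)^5$. Rankin's trick, with exponent $1/\log y$, gives
\begin{equation}\label{eq:Rankin}
\sum_{n>X_0,\ P(n)\leq y}\frac1n\ll1,\qquad\text{where }X_0:=\exp((\log y)^2).
\end{equation}

\begin{lemma}\label{lem:rat}
For each real $\alpha$ there are a reduced fraction $b/m$ with $m\leq R$, and an $N\in[0,\infty]$, such that $G_f(\alpha,X)=G_f(b/m,\min\{N,X\})+O(\lambda)$ for all $X\leq\infty$.
\end{lemma}

\begin{proof}
At most one reduced fraction with $m\leq R$ has $|m\alpha-b|\leq1/(3R)$. If there is one, put $N=1/|m\alpha-b|$. Otherwise take $b/m=0/1$ and $N=0$. For $|n|\leq N$ we may replace $\alpha$ by $b/m$ at a total cost $O(1)$. The terms with $N<|n|\leq X_1:=R\max\{N,3R\}$ contribute $O(\log R)=O(\lambda)$.

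Let $X_1<x\leq X_0$. Dirichlet's theorem gives a reduced $a/r$ with $r\leq x/R$ and $|r\alpha-a|\leq R/x$, and the choice of $X_1$ forces $r>R$. Montgomery and Vaughan \cite[Cor.~1]{MV1} proved that if $|\alpha-a/r|\leq r^{-2}$ and $2\leq R\leq r\leq x/R$ then
\[
\sum_{n\leq x}f(n)e(\pm n\alpha)\ll\frac x{\log x}+\frac{x(\log R)^{3/2}}{\sqrt R}.
\]
This is $\ll x/\log x$ in our range. Partial summation and \eqref{eq:Rankin} show that the terms with $|n|>X_1$ contribute $O(\log_2X_0)=O(\lambda)$.
\end{proof}

Let $g(\xi)$ be the Gauss sum. If $\xi$ induces $\psi$ mod $m$, then M\"obius inversion gives
\[
\sum_{a\bmod m}\psi(a)e(an/m)=g(\xi)\sum_{dk=m/\ell,\ d|n}\mu(k)\xi(k)\,d\,\bar\xi(n/d).
\]
By orthogonality, and after pairing $n$ with $-n$, we deduce that for $(b,m)=1$,
\begin{equation}\label{eq:exp}
G_f(b/m,N)=\sum_{\xi\text{ admissible},\ \ell|m}\bar\xi(b)\,G_{f,\xi}(m,N),
\end{equation}
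where
\[
G_{f,\xi}(m,N):=\frac{2g(\xi)}{\phi(m)}\sum_{dk=m/\ell}\mu(k)\xi(k)f(d)\,\Sigma(f\bar\xi,N/d).
\]
The absolute values of the coefficients here have sum at most
\begin{equation}\label{eq:c}
c_m(\xi):=\frac{2\sqrt\ell}{\phi(m)}2^{\omega(m)-\omega(\ell)}\ll\min\bigg\{\frac{\sqrt\ell}{\phi(\ell)},\frac{\sqrt m}{\phi(m)}\bigg\}.
\end{equation}
In particular $c_m(\xi)\log2m\ll1$, so that
\begin{equation}\label{eq:simple}
G_{f,\xi}(m,N)=\frac{2g(\xi)\,(f*\mu\xi)(m/\ell)}{\phi(m)}\Sigma(f\bar\xi,N)+O(1).
\end{equation}
For finite $N$, these formulas hold for all $m$ and without assuming that $f=f_y$.

\subsection{Summing over all of the twists}
Write $\cA(\xi):=\frac{\sqrt\ell}{\phi(\ell)}A(f\bar\xi)$.

\begin{proposition}\label{prop:mult}
Let $W\geq1$, and let $\Xi$ be a finite set of admissible characters such that $\cA(\xi)\leq W$ for all admissible $\xi\notin\Xi$. If $(b,m)=1$, $m\leq R$ and $0\leq N\leq\infty$, then
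\[
G_f(b/m,N)=\sum_{\xi\in\Xi,\ \ell|m}\bar\xi(b)\,G_{f,\xi}(m,N)+O\bigg(\frac{W\lambda^2}{\log^2(W\lambda)}+|\Xi|\bigg).
\]
\end{proposition}

\begin{proof}
All characters in this proof have conductor dividing $m$. Let $J=4m^2$, $w=J^2$ and $I_j=(j^2,(j+1)^2]$, and define
\[
v(\xi):=\sum_{j\geq J}\bigg|\sum_{p\in I_j}\frac{(f\bar\xi)(p)}p\bigg|,\qquad\text{so that }A(f\bar\xi)\ll A(f_w\bar\xi)e^{v(\xi)}.
\]
We need three estimates. First, orthogonality and the Brun--Titchmarsh inequality give, for $j\geq J$,
\[
\sum_\xi\bigg|\sum_{p\in I_j}\frac{(f\bar\xi)(p)}p\bigg|^2\leq\phi(m)\sum_{a\bmod m}\bigg(\sum_{p\in I_j,\ p\equiv a}\frac1p\bigg)^2\ll\frac1{(j\log j)^2}.
\]
Only $j\leq\sqrt y$ matter, so by Minkowski's inequality
\begin{equation}\label{eq:v}
\sum_\xi v(\xi)^2\ll\lambda^2 .
\end{equation}

Second, write $\Sigma_z(N)=\Sigma(f_z\bar\xi,N)$, which is $\ll A(f\bar\xi)$ by Lemma \ref{lem:Hal}. Sorting the integers by their largest prime factor,
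\[
\Sigma_y(N)-\Sigma_w(N)=\sum_{p>w}\frac{(f\bar\xi)(p)}p\Sigma_p(N/p).
\]
For $p\in I_j$ we have
\[
|\Sigma_p(N/p)-\Sigma_{j^2}(N/j^2)|\leq\sum_{N/(j+1)^2<n\leq N/j^2}\frac1n+\sum_{P(n)\in I_j}\frac1n .
\]
The first sum on the right totals $O(1)$ over any dyadic range of $j$, and the second is $\ll(\log j)/j$. As $\sum_{p\in I_j}1/p\ll1/j$, replacing $\Sigma_p(N/p)$ by $\Sigma_{j^2}(N/j^2)$ costs $O((\log J)/J)=O(1/m)$ in all. This is uniform in $N$, and so
\begin{equation}\label{eq:diff}
G_{f,\xi}(m,N)-G_{f_w,\xi}(m,N)\ll c_m(\xi)\big(A(f\bar\xi)\min\{1,v(\xi)\}+1/m\big).
\end{equation}

Third, let $\eta=1/\log w$. For each $n\geq1$, Cauchy--Schwarz gives
\[
\sum_{\substack{n'>n,\ P(n')\leq w\\n'\equiv n\bmod m}}\frac1{n'}\leq\bigg(\sum_{k\geq1}(km)^{-1-\eta}\bigg)^{1/2}\bigg(\sum_{P(n')\leq w}(n')^{\eta-1}\bigg)^{1/2}\ll\frac{\log w}{\sqrt m}.
\]
Hence for each $z\leq w$ the mean square of $\sum_{P(n)\leq z}(f\bar\psi)(n)/n$ over $\psi$ mod $m$ is $\ll1+(\log w)^2/\sqrt m\ll1$. Up to a bounded factor, the supremum defining $A(f_w\bar\psi)$ may be restricted to $O(\log\lambda)$ points $z=w^{2^{-i}}$. Passing from $\psi$ to the primitive character inducing it costs a factor at most $m/\phi(m)\ll\log\lambda$. By \eqref{eq:c}, therefore,
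\begin{equation}\label{eq:ms}
\sum_\xi c_m(\xi)^2A(f_w\bar\xi)^2\ll(\log\lambda)^4 .
\end{equation}

Now $G_{f_w}(b/m,N)\ll\log w\ll\lambda$, and each $G_{f_w,\xi}(m,N)\ll c_m(\xi)\log w\ll1$. Subtracting \eqref{eq:exp} for $f_w$ from \eqref{eq:exp} for $f$, we see that it suffices to sum \eqref{eq:diff} over the admissible $\xi\notin\Xi$. The terms $c_m(\xi)/m$ total $O(1)$. Let $t=\frac12\log(W\lambda)$. By \eqref{eq:v} there are $O(\lambda^2/t^2)$ characters with $v(\xi)>t$, and each contributes $O(W)$ by \eqref{eq:c}. By Cauchy--Schwarz, \eqref{eq:v} and \eqref{eq:ms}, the others contribute
\[
\ll e^t\sum_\xi c_m(\xi)A(f_w\bar\xi)v(\xi)\ll(W\lambda)^{1/2}\lambda(\log\lambda)^2\ll\frac{W\lambda^2}{\log^2(W\lambda)}.\qedhere
\]
\end{proof}

\subsection{Repulsion}

\begin{lemma}\label{lem:rep}
If $\xi_1\neq\xi_2$ then $\cA(\xi_1)\cA(\xi_2)\ll(\log y)^{4/3}$.
\end{lemma}

\begin{proof}
Let $r$ be the product of the conductors, and $k\geq2$ the order of $\xi_1\bar\xi_2$. The mean of $|\xi_1+\xi_2|$ over the reduced classes mod $r$ is $\frac1k\sum_{a=1}^k|1+e(a/k)|$. This equals $\frac2k\cot\frac\pi{2k}$ for even $k$ and $\frac2k\operatorname{cosec}\frac\pi{2k}$ for odd $k$, so it is at most $\frac43$. Bounding trivially the primes up to $\exp(r^{1/10})$, and using the Siegel--Walfisz theorem for the rest, we get for $z\geq3$
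\[
\sum_{p\leq z}\frac{|\xi_1(p)+\xi_2(p)|}p\leq\tfrac43\log_2z+\tfrac1{15}\log r+O(1).
\]
Up to a bounded factor $A(f\bar\xi_i)$ is attained at some $z_i\in[3,y]$, say with $z_1\leq z_2$. Then
\[
A(f\bar\xi_1)A(f\bar\xi_2)\ll r^{1/15}(\log z_1)^{4/3}\frac{\log z_2}{\log z_1}\leq r^{1/15}(\log y)^{4/3},
\]
and the two weights $\sqrt\ell/\phi(\ell)$ have product $\ll r^{-1/3}$.
\end{proof}

\section{The contribution of the large primes}

From now on $H:=(\log q)^8$ and $y:=(\log q)^{1000}$. By \eqref{eq:Z} and the explicit formula \cite[Ch.~19]{Da}, any character $\psi$ mod $r$ satisfies
\begin{equation}\label{eq:PNT}
\sum_{p\leq x}\psi(p)\log p=1_{\psi\text{ principal}}\,x+O(x^{7/8}\log^2(rx))\qquad(x\geq2).
\end{equation}
So if $\psi$ is non-principal and $I\subset[x,\infty)$ is an interval, then
\begin{equation}\label{eq:tail}
\sum_{p\in I}\frac{\psi(p)}p\ll x^{-1/8}\log^2(rx).
\end{equation}
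In particular, for every interval $I$,
\begin{equation}\label{eq:Litt}
\bigg|\sum_{p\in I}\frac{\psi(p)}p\bigg|\leq\log_3(10r)+O(1),\qquad\text{and so}\quad A(\psi)\ll\log_2(10r).
\end{equation}

\subsection{Isolating the large primes}
Write $T_I(\beta):=\sum_{p\in I}\chi(p)e(p\beta)/p$ and $s_I:=\sum_{p\in I}1/p$. Let $y\leq V\leq q$, let $I\subset(V,2V]$ be an interval, and put $D=(\log q)^{65}$. We call $\beta$ \emph{major} if $|\beta-b/r|\leq D/V$ for some $r\leq D$. For $p\nmid r$ we can write $e(pb/r)=\sum_{\psi\bmod r}c_\psi\psi(p)$, with $\sum|c_\psi|\leq\sqrt r$ by Parseval. Each $\chi\psi$ is non-principal, as $r<q$. So \eqref{eq:tail} and partial summation give
\begin{equation}\label{eq:major}
T_I(\beta)\ll D^{3/2}y^{-1/8}(\log q)^2\ll(\log q)^{-25}\qquad\text{for major }\beta.
\end{equation}
We have no such bound for other $\beta$, but we can show that few multiples of $\beta$ are bad. We use Bombieri's form of Bessel's inequality,
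\begin{equation}\label{eq:Bom}
\sum_i|\langle u,\varphi_i\rangle|^2\leq\|u\|^2\max_i\sum_j|\langle\varphi_i,\varphi_j\rangle|,
\end{equation}
with the inner product $\langle u,\varphi\rangle=\sum_{p\in I}u(p)\bar\varphi(p)/p$.

\begin{lemma}\label{lem:Bessel}
For every real $\alpha$ and every interval $I\subset(y,q]$,
\[
\bigg(\sum_{1\leq|a|\leq H^2}|T_I(a\alpha)|^2\bigg)^{1/2}\leq s_I+O(1/\log q).
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat $I\subset(V,2V]$ with error $O((\log q)^{-4})$. Let $D_1=(\log q)^{48}$. For each $1\leq h\leq2H^2$ choose a reduced $b/r$ with $r\leq V/D_1$ and $|h\alpha-b/r|\leq D_1/(rV)$.

If $r\leq D_1$ for some $h$, then every $a\alpha$ is major, as it lies within $D/V$ of $ab/(hr)$. In this case \eqref{eq:major} suffices. Otherwise Vinogradov's estimate \cite[Ch.~25]{Da} gives, for every $h$,
\[
\sum_{p\in I}\frac{e(hp\alpha)}p\ll\big(r^{-1/2}+V^{-1/5}+(r/V)^{1/2}\big)(\log q)^4\ll(\log q)^{-20}.
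\]
Then \eqref{eq:Bom} bounds $\sum_a|T_I(a\alpha)|^2$ by $s_I(s_I+O((\log q)^{-4}))$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $f=\chi_y$. Uniformly in $\alpha$ we have $G_\chi(\alpha,q)=G_f(\alpha,\infty)+E(\alpha)+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Rankin}, the terms with $P(|n|)\leq y$ give $G_f(\alpha,\infty)+O(1)$. Write the others as $n=\pm ap$ with $p>y$ and $P(a)\leq p\leq q/a$. When $a\leq H$ the condition $P(a)\leq p$ is automatic, and extending the range to $p\leq q$ costs $O((\log H)^2/\log q)$. These terms give $E(\alpha)+O(1)$.

Split the remaining terms into $O((\log q)^2)$ blocks $a\in(U,2U]$, $p\in(V,2V]$, with $U\geq H$, $V\geq y$ and $UV\leq q$. For each sign, a block contributes at most $U^{-1}\sum_a|T_{I_a}(\pm a\alpha)|$, for certain intervals $I_a\subset(V,2V]$. Choose a reduced $b/r$ with $r\leq UV/H$ and $|\alpha-b/r|\leq H/(rUV)$.

If $r\leq H$ then every $\pm a\alpha$ is major, and \eqref{eq:major} applies. If $r>H$, detect the condition $p\in I_a$ by Fourier inversion, at the cost of a factor $O(\log q)$. Cauchy--Schwarz then bounds the block by the usual bilinear expression
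\[
\ll\frac{\log q}{\sqrt{UV}}\bigg(\sum_{|h|\leq V}\min\Big\{U,\frac1{\|h\alpha\|}\Big\}\bigg)^{1/2}
\ll\Big(\frac1U+\frac1V+\frac1r+\frac r{UV}\Big)^{1/2}(\log q)^{3/2}\ll(\log q)^{-5/2}.\qedhere
\]
\end{proof}

\subsection{Bounds for $\cE(\chi)$}

\begin{proof}[Proof of Proposition \ref{prop:E}]
As $\sum_{a\neq0}a^{-2}=\pi^2/3$, Lemma \ref{lem:Bessel} shows that
\begin{equation}\label{eq:piece}
\text{the primes in an interval $I$ contribute at most }\frac{s_I}{\sqrt{12}}+O(1)\text{ to }\cE(\chi).
\end{equation}
This gives (a), since $s_{(y,q]}=\log_2q-\log_3q+O(1)$.

(b) Consider conductors $q\in(\sqrt Q,Q]$, and let $Y:=(\log Q)^{1000}\leq z\leq Q^{1/3}$. Call $\chi$ \emph{bad} if $|T_I(\beta)|>2(\log Q)^{-2}$ for some $\beta$ and some $I=(V,2V]$ with $V=2^iY\leq z$, $i\geq0$. If $\chi$ is not bad then these intervals contribute $O(1)$ to $\cE(\chi)$. Applying \eqref{eq:piece} to the other primes, we get
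\[
\cE(\chi)\leq\frac1{\sqrt{12}}\log\Big(\frac{\log Q}{\log z}\Big)+O(1).
\]
If $\chi$ is bad then, as $|T_I'|\ll V$, we have $|T_I(\beta)|>(\log Q)^{-2}$ at one of $O(V(\log Q)^2)$ equally spaced points. Suppose that $k$ characters share the same interval and point. Their quotients are non-principal, so \eqref{eq:Bom} and \eqref{eq:tail} give $k(\log Q)^{-4}\ll1+k(\log Q)^{-123}$, whence $k\ll(\log Q)^4$. Thus there are $O(z(\log Q)^6)$ bad characters. Take $z=Q^{1/(2\log_2Q)}$, or $z=Q^{\epsilon/2}$ with $\epsilon$ small, and repeat with $Q^{1/2},Q^{1/4},\ldots$ in place of $Q$.

(c) Let $I\subset(V,2V]$ with $y\leq V\leq q$. Write $\beta=b/r+\eta$ with $r\leq\sqrt V$ and $|\eta|\leq1/(r\sqrt V)$, and put $Z=1+|\eta|V$. For $\psi$ mod $r$ the explicit formula gives
\[
\sum_{n\in I}\Lambda(n)(\chi\psi)(n)e(n\eta)=-\sum_{|\gamma|\leq V}\int_It^{\rho-1}e(t\eta)\,dt+O(Z(\log q)^2),
\]
summed over the non-trivial zeros $\rho$, of ordinate $\gamma$, attached to the primitive character inducing $\chi\psi$. The integral is $\ll V^\theta(1+|\gamma|)^{-1/2}$ by the second derivative test, and $\ll V^\theta/|\gamma|$ for $|\gamma|\geq30Z$ by the first. As $rZ\leq2\sqrt V$, we deduce that
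\[
T_I(\beta)\ll V^{\theta-1}\sqrt{rZ}\,(\log q)^2\ll V^{\theta-3/4}(\log q)^2.
\]
So for a suitable $C=C(\theta)$ the primes beyond $(\log q)^C$ contribute $O(1)$ to $\cE(\chi)$. The others contribute $O_\theta(1)$ by \eqref{eq:piece}.
\end{proof}

\section{Deductions for character sums}

\subsection{Lower bounds}
P\'olya's expansion \cite[Lemma 1]{MV1} gives
\begin{equation}\label{eq:Polya}
S(\chi,\alpha q)=\frac{g(\chi)}{2\pi i}\,\overline{\big(G_\chi(0,q)-G_\chi(\alpha,q)\big)}+O(\log q).
\end{equation}
The Fourier series of the left side has partial sums $\frac{g(\chi)}{2\pi i}\overline{(G_\chi(0,\infty)-G_\chi(\alpha,N))}$, where $G_\chi(0,\infty)=(1-\chi(-1))L(1,\chi)$. Its first coefficient shows that $M(\chi)\geq\sqrt q/(2\pi)$. Following Paley \cite{Pa}, we compare the partial sums with the Fej\'er means, which are bounded by $M(\chi)$. This gives
\begin{equation}\label{eq:Fejer}
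|G_\chi(0,\infty)-G_\chi(\alpha,N)|\leq2\pi\frac{M(\chi)}{\sqrt q}+2\qquad\text{for all $\alpha$ and all }N\geq0.
\end{equation}
Let $\xi$ be admissible and $\ell|m$. Put $\alpha=b/m$, multiply by $\xi(b)$ and average over the reduced classes $b$. By \eqref{eq:exp} and \eqref{eq:simple},
\begin{equation}\label{eq:low}
\frac1\pi\bigg|1_{\xi=1}L(1,\chi)-\frac{g(\xi)\,(\chi*\mu\xi)(m/\ell)}{\phi(m)}\Sigma(\chi\bar\xi,N)\bigg|\leq\frac{M(\chi)}{\sqrt q}+O(1).
\end{equation}
Since $(\chi*\mu\xi)(p^a)=\chi(p)^{a-1}(\chi(p)-\xi(p))$, the supremum of $|(\chi*\mu\xi)(m/\ell)|/\phi(m)$ is attained at $m=\ell$ or $2\ell$, and equals $\max\{1,|1-(\chi\bar\xi)(2)|\}/\phi(\ell)$. So the supremum of the left side of \eqref{eq:low} over $m$ and $N$ is $\cM(\chi,\xi)$.

Next, $\pi\cM(\chi,1)$ lies between $\frac12$ and $3$ times $\sup_N|\Sigma(\chi,N)|$; for the lower bound take $m=1$ and compare with $N=0$. Hence Lemma \ref{lem:Hal} gives $\cM(\chi,\xi)\asymp\cL(\chi,\xi)\asymp\frac{\sqrt\ell}{\phi(\ell)}A(\chi\bar\xi)$ for all admissible $\xi$. The lower bounds in Theorems \ref{thm:all} and \ref{thm:asymp} follow.

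\subsection{Upper bounds}
Let $f=\chi_y$, so that $\log y\asymp\log_2q$ and $\lambda=\log_3q+O(1)$. We have $E(0)\ll1$ by \eqref{eq:tail}. So \eqref{eq:Polya} and Lemma \ref{lem:split} give
\begin{equation}\label{eq:M}
\frac{M(\chi)}{\sqrt q}=\frac1{2\pi}\max_\alpha\big|G_f(0,\infty)-G_f(\alpha,\infty)-E(\alpha)\big|+O(1).
\end{equation}

\begin{proof}[Proof of \eqref{eq:all}]
As $A(f\bar\xi)\leq A(\chi\bar\xi)$, Proposition \ref{prop:mult} applies with $\Xi=\emptyset$ and $W\asymp\cL(\chi)$. With Lemma \ref{lem:rat} it shows that $G_f(\alpha,\infty)\ll\cL(\chi)K_q(\cL(\chi))$ for all $\alpha$. Insert this into \eqref{eq:M}.
\end{proof}

The same argument with $y=q$, applied directly to \eqref{eq:Polya}, needs no zero-free region. It shows that $M(\chi)\gg\sqrt q(\log q)^\Delta$ if and only if $\cL(\chi)\gg(\log q)^\Delta$. So even without \eqref{eq:Z}, the equivalence in \cite[Prop.~3]{GM} extends to every fixed $\Delta>0$.

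\begin{proof}[Proof of the upper bound in Theorem \ref{thm:asymp}]
Let $W=C(\log y)^{2/3}$ with $C$ a large constant, and let $\Xi$ be the set of admissible $\xi$ with $\cA(\xi)>W$. By Lemma \ref{lem:rep}, $|\Xi|\leq1$. The error term in Proposition \ref{prop:mult} is $O(W)$, so if $\Xi$ is empty we are done by \eqref{eq:M}. If $\Xi=\{\xi\}$ then $\ell\ll\log y$, because $\cA(\xi)\ll\ell^{-1/3}\log y$. With $b/m$ and $N$ as in Lemma \ref{lem:rat},
\begin{equation}\label{eq:one}
G_f(0,\infty)-G_f(\alpha,\infty)=1_{\xi=1}\,2\Sigma(f,\infty)-1_{\ell|m}\,\bar\xi(b)G_{f,\xi}(m,N)+O(W).
\end{equation}

We claim that $\Sigma(f\bar\xi,N)=\Sigma(\chi\bar\xi,N)+O(1)$ for all $N\leq\infty$. For $N\leq q^2$, write each $n$ with $P(n)>y$ as $aP(n)$ and apply \eqref{eq:tail} for each $a$. The difference is then $\ll y^{-1/8}(\log q)^3$. The terms beyond $q^2$ contribute $O(1)$ to each sum, by \eqref{eq:Rankin} and by periodicity.

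By this claim and \eqref{eq:simple}, the right side of \eqref{eq:one} has modulus at most $2\pi\cM(\chi,\xi)+O(W)$. Now use \eqref{eq:M}.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:all} and \eqref{eq:VK},
\[
\frac{M(\chi)}{\sqrt q}=\cE(\chi)+O\big(\cL(\chi)+\sqrt{\log_2q}\big).
\]
Since $\cL(\chi)\ll M(\chi)/\sqrt q$, we see that $M(\chi)\gg\sqrt q\log_2q$ if and only if one of $\cL(\chi)$ and $\cE(\chi)$ is $\gg\log_2q$. Under the hypothesis of the last assertion, Proposition \ref{prop:E}(a) forces $\cL(\chi)\gg\log_2q$. It remains to identify these two conditions with (i) and (ii).

Clearly (i) implies $\cL(\chi)\gg\log_2q$. Conversely, suppose that $\cL(\chi,\xi)\gg\log_2q$. Then $\ell\ll1$ by \eqref{eq:Litt}. By \eqref{eq:tail} there is $z\leq y$ with $\prod_{p\leq z}|1-(\chi\bar\xi)(p)/p|^{-1}\gg\log y$. This forces $\log z\gg\log y$, so the primes in $(z,y]$ change the product by a bounded factor. So do the primes beyond $y$, by \eqref{eq:tail}, and (i) follows.

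Let $T(\alpha)$ be the sum in (ii) restricted to $p>y$; the omitted part is $O(\log_3q)$. Then $E(\alpha)=\sum_{1\leq a\leq H}\chi(a)T(a\alpha)/a$, and $\sum_{1\leq a\leq H^2}|T(a\alpha)|^2\ll(\log_2q)^2$ by Lemma \ref{lem:Bessel}. For $1\leq B\leq H$, Cauchy--Schwarz gives
\begin{align*}
E(\alpha)&=\sum_{a\leq B}\frac{\chi(a)}aT(a\alpha)+O(B^{-1/2}\log_2q),\\
T(\alpha)&=\sum_{d\leq B}\frac{\mu(d)\chi(d)}dE(d\alpha)+O(B^{-1/3}\log_2q).
\end{align*}
Indeed, in the last sum the coefficient of $T(n\alpha)$ vanishes for $1<n\leq B$ and for $n>H^2$, and is otherwise at most $\tau(n)/n$ in modulus. Taking $B$ to be a large constant, we see that $\cE(\chi)\gg\log_2q$ if and only if (ii) holds.
\end{proof}

\section{Extremal examples}

\subsection{The set-up}\label{sec:setup}
Let $Q$ be large, and put $z=\sqrt{\log Q}$ and $R_0=(\log_2Q)^3$. Suppose that we are given a parity, and signs $s(p)$ for $p\leq z$. By quadratic reciprocity, $\chi=(\frac\cdot q)$ has this parity and these values for all primes $q$ in some reduced class mod $4\prod_{p\leq z}p$. By \eqref{eq:PNT} this class contains $Q^{1-o(1)}$ primes in $(Q,2Q]$. By Proposition \ref{prop:E}(b) we may choose one with $\cE(\chi)\ll1$, and we always do so.

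Since $\sum_{z<p\leq y}1/p\ll1$, Lemma \ref{lem:Hal} and \eqref{eq:tail} give
\begin{equation}\label{eq:Ls}
\cL(\chi,\xi)\asymp\frac{\sqrt\ell}{\phi(\ell)}\max_{x\leq z}\exp\bigg(\re\sum_{p\leq x}\frac{s(p)\bar\xi(p)}p\bigg)\qquad\text{for }\ell\leq R_0.
\end{equation}
For $\ell>R_0$ we have $\cL(\chi,\xi)\ll1$ by \eqref{eq:Litt}.

Our first example realizes a hypothetical one from \cite[\S2.1]{GM}. Let $1\leq V\leq\log_2Q$, and let $\xi_0$ be whichever of $1$ and $(\frac\cdot3)$ is admissible. Take $s(3)=1$. For $p\neq3$ take $s(p)=\xi_0(p)$ if $p\leq e^{V/2}$, and $s(p)=-\xi_0(p)$ otherwise. Then $\cL(\chi,\xi_0)\asymp V$, while $\cL(\chi,\xi)\ll1$ for $\xi\neq\xi_0$ by \eqref{eq:Litt}. Hence
\begin{equation}\label{eq:first}
\cL(\chi)\asymp V\quad\text{and}\quad M(\chi)\gg V\sqrt q .
\end{equation}
However $L(1,\chi\xi_0)\asymp V^2/\log_2q$, which explains the supremum over $\sigma$ in the definition of $\cL(\chi)$.

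\subsection{Many large twists at once}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $K=K_Q(V)$ and $\lambda=\log_3Q$. By Theorem \ref{thm:all} we need only arrange that $\cL(\chi)\asymp V$ and $M(\chi)\gg VK\sqrt q$. Let $c>0$ be a small absolute constant. By \eqref{eq:first} we may assume that $cK$ exceeds any given absolute constant. Choose a prime $m\in[cK,2cK]$, so that $m\leq\lambda^2$, and put $w=(\log_2Q)^{100}$. We will make a positive proportion of the terms in \eqref{eq:exp} have size $V$ and point in the same direction.

\emph{The primes $p\leq w$.} Choose the $s(p)$ uniformly and independently. By Kolmogorov's inequality, for a given $\xi$ the probability that $|\sum_{2\ell^3<p\leq x}s(p)\bar\xi(p)/p|>1$ for some $x$ is at most $1/(2\ell^3)$. These probabilities total at most $\zeta(2)/2<1$. So we may fix the signs in such a way that
\begin{equation}\label{eq:small}
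\bigg|\sum_{p\leq x}\frac{s(p)\bar\xi(p)}p\bigg|\leq\log_2(3\ell)+O(1)\qquad\text{for all $\xi$ and all }x\leq w .
\end{equation}

\emph{The primes $w<p\leq z$.} Let $\xi_1,\ldots,\xi_k$ contain one member of each conjugate pair of non-real admissible characters mod $m$, so that $k=m/4+O(1)$. Let $\nu=1$ if they are even, and $\nu=i$ if they are odd. Put $\Pi_j=\prod_{p\leq w}(1-s(p)\bar\xi_j(p)/p)^{-1}$, so that $|\Pi_j|^{\pm1}\ll\log m$ by \eqref{eq:small}. Define $a_j$ by
\[
\Pi_je^{a_j}=\nu V\,\overline{g(\xi_j)},\qquad|\operatorname{Im}a_j|\leq\pi .
\]
Then $\re a_j>0$, since $m$ is large, and $|a_j|\ll\log(V\lambda)$.

Spencer \cite{Sp} proved that, given $m$ real linear forms in at most $m$ variables with coefficients in $[-1,1]$, one can give the variables values $\pm1$ so that every form is $O(\sqrt m)$. Let $\lambda'=\sum_{w<p\leq z}1/p\sim\lambda$. There are therefore signs $\epsilon_j$ for which
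\[
u(n):=\frac2{\lambda'}\sum_{j\leq k}\epsilon_j\re\big(a_j\xi_j(n)\big)\ll\frac{\sqrt m\log(V\lambda)}\lambda\ll\sqrt c\qquad\text{for all }n.
\]
We fix $c$ so that $|u|\leq1$. Changing all the signs if necessary, we may assume that at least half of the $\epsilon_j$ equal $1$.

Now choose the $s(p)=\pm1$ independently, with mean $u(p)$. By Kolmogorov's inequality, with probability $1-O(R_0^2w^{-1/2})$ we have $|\sum_{w<p\leq x}(s(p)-u(p))\bar\xi(p)/p|\leq w^{-1/4}$ for all $x\leq z$ and all $\xi$ with $\ell\leq R_0$. Fix such a choice. By \eqref{eq:tail}, uniformly for these $x$ and $\xi$,
\begin{equation}\label{eq:mid}
\sum_{w<p\leq x}\frac{s(p)\bar\xi(p)}p=o(1)+
\begin{cases}
\dfrac{\epsilon_ja_j}{\lambda'}\displaystyle\sum_{w<p\leq x}\frac1p&\text{if }\xi=\xi_j,\\[2mm]
0&\text{if $\xi$ is none of the }\xi_j,\bar\xi_j .
\end{cases}
\end{equation}

\emph{The $L$-values.} By \eqref{eq:Ls}, \eqref{eq:small} and \eqref{eq:mid}, we have $\cL(\chi,\xi_j)=\cL(\chi,\bar\xi_j)\asymp V$ when $\epsilon_j=1$, and $\cL(\chi,\xi)\ll1$ for every other admissible $\xi$. Thus $\cL(\chi)\asymp V$.

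\emph{The character sum.} Let $\beta_j=\sum_{z<p\leq y}(\chi\bar\xi_j)(p)/p$. Orthogonality and the Brun--Titchmarsh inequality give $\sum_j|\beta_j|^2\ll1$. By \eqref{eq:mid} and \eqref{eq:tail},
\[
Z_j:=\bar\nu\,g(\xi_j)L(1,\chi\bar\xi_j)=\bar\nu\,g(\xi_j)\Pi_j\exp(\epsilon_ja_j+\beta_j+o(1)).
\]
So $Z_j=Vm(1+O(|\beta_j|)+o(1))$ if $\epsilon_j=1$, and $Z_j\ll\sqrt m\log m$ otherwise. As $\sum_j|\beta_j|\ll\sqrt m$ and $m$ is large, $\sum_j\re Z_j\gg Vm^2$.

Finally let $N\to\infty$ in \eqref{eq:exp}, with $f=\chi$ and $b=1$. The real characters contribute $O(1)$, and $G_\chi(0,\infty)\ll1$. Since $\chi$ is real and $g(\bar\xi_j)=\nu^2\overline{g(\xi_j)}$, the pair $\xi_j,\bar\xi_j$ contributes $4\nu\re Z_j/(m-1)$. Therefore \eqref{eq:Fejer} gives $M(\chi)/\sqrt q\gg Vm\gg VK$.
\end{proof}

\subsection{Two large twists at once}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:asymp}]
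Let $\xi$ have order $6$ mod $7$. It is odd, and we take $\chi$ to be even. Put $s(7)=1$, and for $p\neq7$ let
\[
s(p)=\operatorname{sign}\re\xi(p)=\tfrac23\xi(p)+\tfrac23\bar\xi(p)-\tfrac13\xi^3(p).
\]
By \eqref{eq:Ls} and \eqref{eq:Litt}, $\cL(\chi,\xi)=\cL(\chi,\bar\xi)\asymp(\log_2q)^{2/3}$, and $\cL(\chi,\xi')\ll1$ for every other admissible $\xi'$. Since $|1-(\chi\bar\xi)(2)|=1$,
\[
\cM(\chi)=\frac{\sqrt7}{6\pi}\sup_N|\Sigma(\chi\bar\xi,N)|\asymp(\log_2q)^{2/3}.
\]
The sums $\Sigma(\chi\bar\xi,N)$ and $\Sigma(\chi\xi,N)$ are conjugate. So Parseval's identity applied to \eqref{eq:exp} gives
\[
\max_{1\leq b\leq6}|G_\chi(b/7,N)|\geq\sqrt2\cdot\frac{2\sqrt7}6\,|\Sigma(\chi\bar\xi,N)|.
\]
As $G_\chi(0,\infty)=0$, we conclude from \eqref{eq:Fejer} that $M(\chi)/\sqrt q\geq\sqrt2\,\cM(\chi)-1/\pi$.
\end{proof}

\end{document}
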